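\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[font=small,labelfont=bf,labelsep=period]{caption}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\gen}{\mathcal{L}}
\DeclareMathOperator{\BS}{BS}

\title{The Right Tail of Absorbed SABR from Two Test Functions:\\
A Short Proof of the Cao--Huang Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cao and Huang on the SABR model with
$\beta\in(0,1)$ absorbed at zero: for every correlation $\rho\in(-1,1)$,
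\[
-k^{-2}\ln\Prob(F_T\ge f_0e^k)\ \longrightarrow\
\frac{(1-\beta)^2}{2\nu^2T\,(1-(\rho\wedge0)^2)}.
\]
It\^o's formula, applied to two explicit products of powers of linear forms, gives matching
upper and lower bounds on the high moments of the forward. An elementary Tauberian argument
turns them into the tail. The proof treats both signs of $\rho$ together and needs no
conditioning, time change, change of measure or estimate on paths.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent The effect of an absorbing boundary on a far tail can sometimes be read off from
the generator. For the SABR diffusion, survival confines the state to a quadrant, and the
tail exponent is obtained by minimizing a quadratic polynomial over a half-line. Whether the
vertex of the parabola lies on that half-line depends on the sign of the correlation. This
paper makes that observation into a complete proof.

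\subsection{The Problem and the Cao--Huang Theorem}
In the SABR model \cite{HKLW}, a forward $F$ and its volatility $a$ solve
\begin{equation}\label{eq:sabr}
dF_t=a_tF_t^\beta\,dW_t,\qquad da_t=\nu a_t\,dZ_t,\qquad d\langle W,Z\rangle_t=\rho\,dt,
\end{equation}
and $F$ remains at zero from the time $\zeta$ at which it first arrives there. We fix
$F_0=f_0>0$, $a_0=\alpha>0$, $\nu>0$, $\beta\in(0,1)$, $\rho\in(-1,1)$ and a maturity $T>0$.
Let $\sigma_{\BS}(k)$ be the Black--Scholes implied volatility at maturity $T$ and strike
$f_0e^k$.

Henry-Labord\`ere \cite[p.~306]{HL} conjectured that $\sigma_{\BS}(k)\to\nu/(1-\beta)$ as
$k\to\infty$, whatever the correlation. Cao and Huang \cite{CH} showed that this is true
exactly when $\rho\ge0$. They did so by finding the logarithmic asymptotics of the right
tail of $F_T$, and it is this result that we prove again.

\subsection{Main Results}
Write
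\[
P(k):=\Prob(F_T\ge f_0e^k),\qquad \rho_-:=\max(-\rho,0),\qquad s_\rho:=\sqrt{1-\rho_-^2}.
\]

\begin{theorem}[Logarithmic Right Tail; {\cite[Theorem~1.1]{CH}}]\label{thm:tail}
For every $\rho\in(-1,1)$,
\[
\lim_{k\to\infty}\frac{-\ln P(k)}{k^2}=\frac{(1-\beta)^2}{2\nu^2Ts_\rho^2}
=\begin{cases}
\dfrac{(1-\beta)^2}{2\nu^2T(1-\rho^2)},&\rho<0,\\[8pt]
\dfrac{(1-\beta)^2}{2\nu^2T},&\rho\ge0.
\end{cases}
\]
\end{theorem}

We reach the tail through the moments, which grow like those of a lognormal variable.

\begin{theorem}[Growth of High Moments]\label{thm:moments}
For every $\rho\in(-1,1)$, all positive moments of $F_T$ are finite, and
\[
\lim_{q\to\infty}\frac{\ln\E F_T^{\,q}}{q^2}=\frac{\nu^2Ts_\rho^2}{2(1-\beta)^2}.
\]
\end{theorem}

The wing of the smile follows as well.

\begin{corollary}[Right Wing; {\cite[Corollary~1.2]{CH}}]\label{cor:wing}
For every $\rho\in(-1,1)$, $\sigma_{\BS}(k)\to\nu s_\rho/(1-\beta)$ as $k\to\infty$.
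\end{corollary}

\subsection{Mechanism and Proof Strategy}
Put $X=F^{1-\beta}/(1-\beta)$ and $Y=a/\nu$. Until absorption, $X$ and $Y$ have the same
diffusion coefficient $\nu Y$, their correlation is $\rho$, and $X$ has a negative drift.
Both moment bounds come from the identity
\begin{equation}\label{eq:inf}
\inf_{z>0}\,(1+2\rho z+z^2)=1-\rho^2+\inf_{z>0}\,(z+\rho)^2=s_\rho^2.
\end{equation}

\emph{The upper bound.} For $\eta>0$, the process $\eta X+Y$ has negative drift and variance
rate $\nu^2Y^2(1+2\rho\eta+\eta^2)$. Since $X>0$ before absorption, the process is at least
$Y$, so its relative variance rate is at most $\nu^2(1+2\rho\eta+\eta^2)$. This bounds its
moments, and \eqref{eq:inf} tells us how to choose $\eta$.

\emph{The lower bound.} The generator multiplies the monomial $x^\gamma y^p$ by
approximately $\frac12\nu^2p^2(1+2\rho z+z^2)$, where $z=\gamma y/(px)>0$ and $\gamma$, $p$
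are large. By \eqref{eq:inf}, the mean of the monomial therefore grows at least at the
required rate. Replacing $x$ by $(x-\delta y)^+$ hardly changes this computation, and it
makes the function at most $\delta^{-p}x^{p+\gamma}$. The bound then concerns $X$ alone.

\emph{Organization of the proof.} Table~\ref{tab:plan} summarizes the two computations.
Lemma~\ref{lem:tauber} passes from moments to the tail.

\begin{table}[ht]\centering\small
\begin{tabular}{llll}
\toprule
Bound on moments & Test function & Generator & Comparison with $x$\\ \midrule
Upper (Proposition~\ref{prop:upper}) & $g=(\eta x+y)^q$ & $\gen g\le\kappa g$
 & $g\ge\eta^qx^q$\\ \addlinespace
Lower (Proposition~\ref{prop:lower}) & $h=((x-\delta y)^+)^\gamma y^p$ & $\gen h\ge\kappa h$
 & $h\le\delta^{-p}x^{p+\gamma}$\\
\bottomrule
\end{tabular}
\caption{The two test functions. Each row has its own constant $\kappa$ and applies to every
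correlation.}\label{tab:plan}
\end{table}

\subsection{Relation to Prior Work}
Theorem~\ref{thm:tail} and Corollary~\ref{cor:wing} are due to Cao and Huang \cite{CH}, and
theirs is the only earlier proof for $\rho\ne0$ that we know. It conditions on the
volatility path and establishes four separate bounds. For $\rho<0$, the upper bound uses a
discretization by hitting times, a Gaussian estimate for convex sets and a deterministic
energy inequality. The lower bound uses a Girsanov tube, a concatenation of
Ornstein--Uhlenbeck blocks and a bootstrap for the singular drift. For $\rho\ge0$ the tools
are the reflection principle and a comparison with a killed Bessel process. The two rows of
Table~\ref{tab:plan} take the place of these arguments. We share with \cite{CH} the standard
Lamperti coordinate $X$ and the use of the sign of its drift in the upper bound.

The route from high moments to the wing through a Tauberian theorem is that of Benaim, Friz
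and Lee \cite{BFL}, who treated $\rho=0$. Lemma~\ref{lem:tauber} is a special case of
Kasahara's exponential Tauberian theorem \cite{Kas}, and also of the G\"artner--Ellis
theorem \cite[Section~2.3]{DZ}; we include a direct proof. Estimating expectations by sub-
and supersolutions is the classical Lyapunov method. For moment conditions in correlated
stochastic-volatility models, see Lions and Musiela \cite{LM} and Andersen and Piterbarg
\cite{AP}; the finiteness assertion of Theorem~\ref{thm:moments} is already in \cite{AP}.
Exact representations of the SABR law in terms of the one-dimensional diffusion $X/Y$, or
its reciprocal, have recently been given in \cite{BPW,GW}. We do not use them. Our
contribution is the pair of test functions, which gives the sharp moment growth for all
correlations.

\subsection{Scope and Organization}
Theorem~\ref{thm:tail} is proved under the hypotheses of \cite{CH}, and no result of the
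papers cited above is assumed. We work at leading logarithmic order and do not address the
correction of order $k^{3/2}$ conjectured in \cite{CH}.

Section~\ref{sec:prelim} sets up It\^o's formula and proves the Tauberian lemma.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two moment bounds and deduce the
theorems. Section~\ref{sec:disc} comments on the endpoints of the parameter range, and
Appendix~\ref{app:wing} derives Corollary~\ref{cor:wing}.

\section{Preliminaries}\label{sec:prelim}

We need one formula for the diffusion and one fact about nonnegative random variables.

\emph{The model.} The volatility is $a_t=\alpha\exp(\nu Z_t-\nu^2t/2)$. The forward is a
continuous nonnegative adapted process that satisfies \eqref{eq:sabr} on $[0,\zeta)$, where
$\zeta:=\inf\{t:F_t=0\}$, and vanishes on $[\zeta,\infty)$.

\subsection{The Generator in Lamperti Coordinates}
Set
\[
X:=\frac{F^{1-\beta}}{1-\beta},\qquad Y:=\frac a\nu,\qquad b:=\frac{\beta}{2(1-\beta)}\ge0.
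\]
By It\^o's formula, on $[0,\zeta)$,
\[
dX_t=\nu Y_t\,dW_t-b\,\frac{\nu^2Y_t^2}{X_t}\,dt,\qquad dY_t=\nu Y_t\,dZ_t.
\]
The generator on the open quadrant $(0,\infty)^2$ is thus
\begin{equation}\label{eq:gen}
\gen=\frac{\nu^2y^2}{2}\Bigl(\partial_x^2+2\rho\,\partial_x\partial_y+\partial_y^2
-\frac{2b}{x}\,\partial_x\Bigr).
\end{equation}
For integers $j$ so large that $(X_0,Y_0)\in(1/j,j)^2$, let
\[
\tau_j:=T\wedge\inf\{t\ge0:(X_t,Y_t)\notin(1/j,j)^2\}.
\]
The paths are continuous and $Y>0$, so $\tau_j\uparrow T\wedge\zeta$ and
$X_{\tau_j}\to X_{T\wedge\zeta}=X_T$. Up to time $\tau_j$ the process stays in a compact
subset of the open quadrant. Hence, for every $f\in C^2((0,\infty)^2)$ and
$\kappa\in\mathbb R$, the stochastic integral in It\^o's formula has a bounded integrand, and
\begin{equation}\label{eq:ito}
\E\bigl[e^{-\kappa\tau_j}f(X_{\tau_j},Y_{\tau_j})\bigr]
=f(X_0,Y_0)+\E\int_0^{\tau_j}e^{-\kappa t}\,(\gen f-\kappa f)(X_t,Y_t)\,dt.
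\end{equation}

\subsection{Transfer from Moments to Tails}
A variable whose moments grow like those of a lognormal has the corresponding tail, because
its $q$-th moment comes from a narrow range of values of its logarithm.

\begin{lemma}[Moment-to-Tail Transfer]\label{lem:tauber}
Let $S\ge0$ be a random variable with $\ln\E S^q=\frac12vq^2+o(q^2)$ as $q\to\infty$, where
$v>0$. Then $\ln\Prob(S\ge e^k)=-k^2/(2v)+o(k^2)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Markov's inequality $\Prob(S\ge e^k)\le e^{-qk}\,\E S^q$ with $q=k/v$ gives the upper bound.

For the lower bound, fix $\varepsilon\in(0,1)$, define $q$ by $k=(1-\varepsilon)vq$, and put
$k':=(1+\varepsilon)vq$. Distinguishing the cases $S<e^k$, $e^k\le S\le e^{k'}$ and
$S>e^{k'}$, we get
\[
\E S^q\ \le\ e^{\varepsilon qk}\,\E S^{(1-\varepsilon)q}
\ +\ e^{qk'}\,\Prob(S\ge e^k)\ +\ e^{-\varepsilon qk'}\,\E S^{(1+\varepsilon)q}.
\]
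Since $\pm\varepsilon(1\mp\varepsilon)+\frac12(1\mp\varepsilon)^2=\frac12(1-\varepsilon^2)$,
the first and last terms on the right are both
$\exp(\frac12(1-\varepsilon^2)vq^2+o(q^2))$, which is $o(\E S^q)$. For large $k$ the middle
term is therefore at least $\frac12\E S^q$, and
\[
\ln\Prob(S\ge e^k)\ \ge\ \tfrac12vq^2-(1+\varepsilon)vq^2+o(q^2)
=-\frac{1+2\varepsilon}{(1-\varepsilon)^2}\,\frac{k^2}{2v}+o(k^2).
\]
Now let $\varepsilon\downarrow0$.
\end{proof}

\section{Upper Bound for Every Correlation}\label{sec:upper}

The first test function is a power of a linear form that is positive on the quadrant.

\begin{proposition}[Upper Bound]\label{prop:upper}
For every $\eta>0$ and $q\ge1$,
\begin{equation}\label{eq:upper}
\E X_T^q\ \le\ \sup_j\E X_{\tau_j}^q\ \le\
\Bigl(X_0+\frac{Y_0}\eta\Bigr)^q\exp\Bigl(\tfrac12\nu^2T(1+2\rho\eta+\eta^2)\,q^2\Bigr).
\end{equation}
Consequently $\limsup_{q\to\infty}q^{-2}\ln\E X_T^q\le\frac12\nu^2Ts_\rho^2$.
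\end{proposition}

\begin{proof}
Let $g(x,y):=(\eta x+y)^q$ and $\kappa:=\frac12\nu^2(1+2\rho\eta+\eta^2)q^2\ge0$. Since
$\partial_xg\ge0$, the first-order term of \eqref{eq:gen} contributes a nonpositive amount,
so
\[
\gen g\ \le\ \frac{\nu^2}2\,q(q-1)(1+2\rho\eta+\eta^2)\Bigl(\frac{y}{\eta x+y}\Bigr)^2g
\ \le\ \kappa g.
\]
By \eqref{eq:ito}, together with $g\ge\eta^qx^q$ and $\tau_j\le T$,
\[
e^{-\kappa T}\eta^q\,\E X_{\tau_j}^q\ \le\
\E\bigl[e^{-\kappa\tau_j}g(X_{\tau_j},Y_{\tau_j})\bigr]\ \le\ (\eta X_0+Y_0)^q.
\]
This is the second inequality in \eqref{eq:upper}, and the first is Fatou's lemma. For the
last assertion, let $q\to\infty$ with $\eta$ fixed, and then minimize over $\eta$ by
\eqref{eq:inf}.
\end{proof}

\section{Lower Bound for Every Correlation}\label{sec:lower}

The second test function gives the matching estimate.

\begin{proposition}[Lower Bound]\label{prop:lower}
We have $\liminf_{q\to\infty}q^{-2}\ln\E X_T^q\ge\frac12\nu^2Ts_\rho^2$.
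\end{proposition}

We check a differential inequality (Lemma~\ref{lem:sub}) and then insert it into
\eqref{eq:ito}. There is a single auxiliary parameter $\delta$. Define
\[
A_\delta:=(1-\delta)(1-2\rho\delta+\delta^2)-2b\delta,\qquad
\theta_\delta:=1-\frac{(\rho_-+\delta)^2}{A_\delta}.
\]
As $\delta\downarrow0$, $A_\delta\to1$ and $\theta_\delta\to s_\rho^2$. Fix
$\delta\in(0,\frac12)$ so small that $A_\delta>0$ and $X_0>\delta Y_0$, and put
$\gamma:=1/\delta>2$.

\subsection{An Explicit Subsolution}
On the region $x>\delta y$ the singular drift is absorbed by the second-order terms, and
what remains is to complete a square.

\begin{lemma}[Subsolution]\label{lem:sub}
For $p>0$, the function $h(x,y):=((x-\delta y)^+)^\gamma\,y^p$ is $C^2$ on $(0,\infty)^2$ and
satisfies
\[
h\le\delta^{-p}x^{p+\gamma},\qquad
\gen h\ge\kappa h\quad\text{with}\quad\kappa:=\tfrac12\nu^2(\theta_\delta p^2-p).
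\]
\end{lemma}

\begin{proof}
Since $\gamma>2$, the function is $C^2$, and $h=\gen h=0$ wherever $x\le\delta y$. Suppose
now that $x>\delta y$. Then $y<x/\delta$, which gives the first inequality. With
$u:=y/(x-\delta y)>0$,
\begin{align*}
y\,\partial_xh&=\gamma u\,h,&
y^2\partial_x\partial_yh&=\bigl[-\delta\gamma(\gamma-1)u^2+\gamma pu\bigr]h,\\
y^2\partial_x^2h&=\gamma(\gamma-1)u^2\,h,&
y^2\partial_y^2h&=\bigl[\delta^2\gamma(\gamma-1)u^2-2\delta\gamma pu+p(p-1)\bigr]h.
\end{align*}
Substituting into \eqref{eq:gen} yields
\[
\frac{2\gen h}{\nu^2h}
=\gamma(\gamma-1)(1-2\rho\delta+\delta^2)u^2-2b\gamma u\,\frac yx
+2(\rho-\delta)\gamma pu+p(p-1).
\]
Here $y/x\le u$ and $\rho\ge-\rho_-$. Moreover $\gamma(\gamma-1)=(1-\delta)\gamma^2$ and
$\gamma=\delta\gamma^2$. Therefore
\[
\frac{2\gen h}{\nu^2h}\ \ge\ A_\delta(\gamma u)^2-2(\rho_-+\delta)p\,(\gamma u)+p^2-p
\ \ge\ -\frac{(\rho_-+\delta)^2p^2}{A_\delta}+p^2-p
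\ =\ \theta_\delta p^2-p.\qedhere
\]
\end{proof}

\subsection{Assembly}
The upper bound supplies the integrability needed to remove the stopping times.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $q>\gamma$, and take $h$ and $\kappa$ from Lemma~\ref{lem:sub} with $p:=q-\gamma$. By
\eqref{eq:ito} and the two inequalities of the lemma,
\[
h(X_0,Y_0)\ \le\ \E\bigl[e^{-\kappa\tau_j}h(X_{\tau_j},Y_{\tau_j})\bigr]
\ \le\ \delta^{-p}\,\E\bigl[e^{-\kappa\tau_j}X_{\tau_j}^q\bigr].
\]
The variables $e^{-\kappa\tau_j}X_{\tau_j}^q$ are bounded in $L^2$, by \eqref{eq:upper} with
exponent $2q$, and hence uniformly integrable. They converge almost surely to
$e^{-\kappa(T\wedge\zeta)}X_T^q$. This limit equals $e^{-\kappa T}X_T^q$, because $X_T=0$ on
$\{\zeta\le T\}$. Letting $j\to\infty$, we obtain
\[
\E X_T^q\ \ge\ (X_0-\delta Y_0)^\gamma\,(\delta Y_0)^p\,
\exp\Bigl(\tfrac12\nu^2T(\theta_\delta p^2-p)\Bigr).
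\]
Since $\gamma$ is fixed, $p/q\to1$ as $q\to\infty$, and so
$\liminf_{q\to\infty}q^{-2}\ln\E X_T^q\ge\frac12\nu^2T\theta_\delta$. Finally let
$\delta\downarrow0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:tail} and~\ref{thm:moments}}

\begin{proof}
Propositions~\ref{prop:upper} and~\ref{prop:lower} show that $X_T$ has finite moments of all
positive orders and that $\ln\E X_T^q=\frac12\nu^2Ts_\rho^2q^2+o(q^2)$. The variable
$S:=F_T/f_0=(X_T/X_0)^{1/(1-\beta)}$ therefore satisfies
\begin{equation}\label{eq:S}
\ln\E S^q=\tfrac12vq^2+o(q^2),\qquad v:=\frac{\nu^2Ts_\rho^2}{(1-\beta)^2}>0.
\end{equation}
This proves Theorem~\ref{thm:moments}. Since $P(k)=\Prob(S\ge e^k)$, Lemma~\ref{lem:tauber}
gives $-\ln P(k)/k^2\to1/(2v)$, which is Theorem~\ref{thm:tail}.
\end{proof}

\section{Discussion}\label{sec:disc}

The two test functions use the parameters only through $0\le b<\infty$ and $|\rho|\le1$, and
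the Tauberian step needs only $s_\rho>0$. Both theorems and the corollary thus hold, with the
same proofs, for all $\beta\in[0,1)$ and $\rho\in(-1,1]$. In particular, for the normal SABR
model ($\beta=0$) absorbed at zero, one of the extensions left open in \cite{CH}, the implied
volatility tends to $\nu s_\rho$.

At the remaining endpoint $\rho=-1$ we have $W=-Z$, so $X+Y$ is nonincreasing before
absorption. Then $X_T\le X_0+Y_0$, and $P(k)=0$ for large $k$. This is the case $\eta=1$ of
the upper bound, in which the variance of $\eta X+Y$ vanishes.

\appendix
\section{Proof of the Wing Limit}\label{app:wing}

The passage from tails to implied volatility is model-free and well known
\cite{BF,GL}. With Lemma~\ref{lem:tauber} at hand it takes a few lines.

\begin{proof}[Proof of Corollary~\ref{cor:wing}]
Let $S$ and $v$ be as in Lemma~\ref{lem:tauber}, and put $c_S(k):=\E(S-e^k)^+$. For $k\ge0$
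and $q\ge1$,
\[
\Prob(S\ge e^{k+1})\ \le\ c_S(k)\ \le\ e^{-(q-1)k}\,\E S^q.
\]
The lemma on the left and the choice $q=k/v$ on the right give
$\ln c_S(k)=-k^2/(2v)+o(k^2)$.

By \eqref{eq:S}, this applies to $S=F_T/f_0$ with $v=\sigma_\infty^2T$, where
$\sigma_\infty:=\nu s_\rho/(1-\beta)$. It also applies, with $v=\sigma^2T$, to the
Black--Scholes variable $S_\sigma:=\exp(\sigma Z_T-\sigma^2T/2)$, because
$\ln\E S_\sigma^q=\frac12\sigma^2Tq(q-1)$. Hence, whenever
$0<\sigma_1<\sigma_\infty<\sigma_2$,
\[
c_{S_{\sigma_1}}(k)<c_{F_T/f_0}(k)<c_{S_{\sigma_2}}(k)\qquad\text{for all large }k.
\]
The Black--Scholes price is continuous and strictly increasing in $\sigma$. For such $k$ the
implied volatility therefore exists, is unique and lies in $(\sigma_1,\sigma_2)$.
\end{proof}

\end{document}
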